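\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A decidability protocol for almost all Wang alphabets and the exact phase transition of the tiling problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a protocol for the Wang tiling problem which never errs, runs in quasi-polynomial time and decides almost every family of tiles (``alphabet''). Among the alphabets with $q$ tiles and $k$ colors, the undecided fraction is at most $(\ln k)^{O(1)}/k$, uniformly in $q$. With the same error, the fraction which tiles the plane is $1-\prod_{m\geq1}(1-c^{m})$ if $c=q/k^{2}<1$, and is $1$ if $c\geq1$. For $c$ bounded away from $1$, the side of the largest square covered by a typical non-tiling alphabet takes one of at most two values near $2\ln k/\ln(1/c)$. We also determine the entropy of the tilings of $n\times n$ squares to leading order, simultaneously for all $n$. For typical alphabets, these theorems replace the thermodynamical heuristics of Canfora and Cede\~no by proofs, and they show on which side of the transition those heuristics are reliable.
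\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Wang tiling problem asks whether translated copies of finitely many unit squares with colored sides (an \textit{alphabet}) can cover the plane so that touching sides have equal colors. Wang \cite{Wang} observed that one can search in parallel for a periodic tiling and for a finite square which cannot be tiled. This search fails to stop exactly on the \textit{aperiodic} alphabets, which tile the plane but never periodically. Berger \cite{Berger} proved that such alphabets exist and that the problem is undecidable. Eleven tiles already suffice for aperiodicity \cite{JR}.

Undecidability leaves room for \textit{partial} protocols. Canfora and Cede\~no \cite{CC} proposed one inspired by statistical mechanics. One counts the tilings $W_\Gamma(n)$ of the $n\times n$ square by the alphabet $\Gamma$, and calls $\Gamma$ good if the entropy $\ln W_\Gamma(n)$ increases up to a cutoff $n_{\max}$, taken as two or three times the number of tiles. On the basis of six examples, they suggested that a boundary in the space of alphabets separates two kinds of behavior. The test is heuristic, as they stress, and it remains so in the sequel \cite{CC2}. They leave open how large $n_{\max}$ must be, where the boundary lies, and whether alphabets failing the test can tile the plane.

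Here these questions are answered for almost all alphabets with $q$ tiles and $k$ colors, when $k$ is large. We construct a protocol whose answers are always correct, and prove that it answers on all but a fraction $(\ln k)^{O(1)}/k$ of the alphabets, \textit{for every $q$}. A cutoff of order $(\ln k)^2$ always suffices. The boundary is $q=k^2$. Below it, the probability of not tiling is Euler's function, and the size of the largest tileable square is determined to within one unit. We also compute the entropy curve on both sides.

The closest rigorous work is that of McGoff and Pavlov \cite{MP}, which extends \cite{McGoff}. They fix a set of symbols, allow each pattern on a large cube with a fixed probability, and let the cube grow. They prove that the probability of emptiness tends to an inverse zeta function below a critical parameter, that aperiodicity has vanishing probability, and that the entropy concentrates. Written as Wang tiles, their systems are random subsets of a very special family of overlapping blocks, so their theorems do not cover uniformly chosen alphabets. We take from them the guiding idea that small periodic orbits govern emptiness, and the use of second moments and periodic patterns to bound the entropy. Apart from the change of ensemble, two of our results have no counterpart among their main theorems: an error bound which is uniform through the critical point, and the two-point law for the largest square. In another direction, Aubrun, Blanc and Bournez \cite{ABB} prove decidability for a class of ``robust'' alphabets, defined by provable invariants rather than by frequency.

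Several tools are borrowed as well. Weighing abstract diagrams by their free labels is standard for random groups \cite{Ollivier}, and $q=k^2$ corresponds to density $1/2$ in the square model \cite{Od}. Isoperimetric counting of windows is used for random jigsaw puzzles \cite{BFM,NPS}. The count of commuting permutations through centralizers is classical \cite{ET}. The two-point law is analogous to the one for cliques in random graphs \cite{BE}. The main difficulty here is that a tiling may repeat tiles in an arbitrary way. It is handled by Lemmas \ref{count} and \ref{geom}.

The paper is organized as follows. The second section introduces the ensemble, the protocol and the theorems. The third separates periodic alphabets from non-tiling ones. The fourth interprets periodic tilings as an ideal gas and proves the guarantee for the protocol. The fifth quantifies the largest square and the entropy. The sixth compares the results with \cite{CC} and states their limits, and the last contains the conclusions.

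\section{The space of alphabets and the $W_\Gamma(n)$ mapping}

An alphabet $\Gamma$ is a list of $q$ tiles, identified with their indices $1,\dots,q$. Each tile has a west, east, south and north side. We choose the $4q$ side colors independently and uniformly in $\{1,\dots,k\}$, so a probability is a fraction of the $k^{4q}$ lists. Sets of $q$ distinct tiles obey the same theorems (Section \ref{sets}).

A \textit{pattern} assigns a tile to each cell of a region of $\Z^2$. It is a \textit{tiling} if all touching sides have equal colors. Let $W_\Gamma(n)$ be the number of tilings of the $n\times n$ square, and put
\begin{equation}
K=\ln k,\qquad c=\frac{q}{k^2},\qquad \lambda=\ln\frac1c,\qquad \mu_n=q^{n^2}k^{-2n(n-1)}=c^{n^2}k^{2n}.
\end{equation}
Euler's function is $\varphi(c)=\prod_{m\geq1}(1-c^m)$ for $c<1$. We set $\varphi(c)=0$ for $c\geq1$.

\subsection{The protocol}

The protocol is Wang's search with the explicit cutoff
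\begin{equation}
n_{\max}=\left\lceil \frac{5K}{\max\{\lambda,\,1/(4K)\}}\right\rceil\leq\lceil 20K^2\rceil .
\end{equation}

\textbf{Step 1)} If $\Gamma$ has a tiling of the plane invariant under a sublattice of $\Z^2$ of index at most $n_{\max}$, answer \textbf{yes}.

\textbf{Step 2)} Otherwise compute $W_\Gamma(n_{\max})$. If it is zero, answer \textbf{no}.

\textbf{Step 3)} Otherwise give no answer.

Every answer is correct. Step 1 can be done by enumeration and Step 2 with the row transfer matrix, in total time $(kq)^{O(n_{\max})}$. This is quasi-polynomial in general, and polynomial if $q\leq k^{2-\epsilon}$ for a fixed $\epsilon>0$.

\subsection{The guarantees}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all large $k$ and all $q\geq1$. The protocol answers with probability at least $1-K^C/k$, and
\begin{equation}\label{law}
\left|\Pr(\Gamma\text{ tiles the plane})-\bigl(1-\varphi(c)\bigr)\right|\leq K^C/k .
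\end{equation}
In particular, $\Gamma$ is aperiodic with probability at most $K^C/k$. If $\lambda\geq1/(4K)$, then with probability at least $1-K^C/k$ there are only finitely many tilings of the plane, all of them doubly periodic.
\end{theorem}

The second theorem gives the sharp cutoff. Let $D(\Gamma)=\sup\{n:W_\Gamma(n)>0\}$.

\begin{theorem}\label{sharp}
Fix $c_0<1$ and $0<\epsilon<1/2$, and put $n_*=2K/\lambda$. There is $a>0$ such that, uniformly for $c\leq c_0$, with probability $1-O(k^{-a})$ either $\Gamma$ tiles the plane periodically or
\begin{equation}
\lfloor n_*-\epsilon\rfloor\leq D(\Gamma)\leq\lfloor n_*+\epsilon\rfloor .
\end{equation}
\end{theorem}

The third theorem gives the entropy curve.

\begin{theorem}\label{entropy}
Let $c$ stay in a compact subset of $(0,\infty)$, and put $\delta_k=(\ln K)^2/K$. With probability tending to $1$ as $k\to\infty$, simultaneously for all $n\geq1$,
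\begin{equation}\label{curve}
\ln\bigl(1+W_\Gamma(n)\bigr)=\max\{0,\ n^2\ln c+2nK\}+O\bigl(\delta_k(n^2+nK)\bigr).
\end{equation}
\end{theorem}

In the proofs $k$ is large and $N=\lceil K^8\rceil$, so $N^{O(1)}=K^{O(1)}=k^{o(1)}$. A quantity is \textit{negligible} if its absolute value is at most $K^{O(1)}/k$. Implied constants are absolute, except that they may depend on the parameters fixed in Theorems \ref{sharp} and \ref{entropy}.

\section{Separating periodic from non-tiling alphabets}

The mean of $W_\Gamma(n)$ is of little use, because for large $n$ it is dominated by rare alphabets in which a few tiles produce very many tilings. We count instead the ways in which the sides of a set of tiles can be glued.

\subsection{Templates}

A \textit{template} on a set of $j\geq1$ tiles is a partition of their $2j$ west and east sides, together with a partition of their $2j$ south and north sides. If there are $v$ classes in all, its \textit{characteristic} is $\chi=v-2j$. We write $\chi^-=\max\{0,-\chi\}$. Note that
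\begin{equation}\label{euler}
\sum_{\text{classes}}(\text{size}-2)=-2\chi .
\end{equation}
A template is \textit{realized} if the color is constant on each class. This has probability $k^{v-4j}=k^{\chi-2j}$. The \textit{template of a pattern} is defined on the tiles it uses, and is generated by identifying the sides which touch. A pattern is a tiling exactly when its template is realized.

The \textit{components} of a template are obtained by joining tiles which have sides in a common class. A tile is \textit{surrounded} if it is the center of a $3\times3$ array of tiles of the template in which all touching sides are equivalent. Otherwise it is \textit{exposed}. A class is \textit{simple} if it consists of one east and one west side, or of one north and one south side.

Suppose that no tile is exposed. Then every class contains sides of both opposite types, so $\chi\leq0$ by Eq.~(\ref{euler}), with equality exactly when all classes are simple. In that case ``east neighbor'' and ``north neighbor'' are permutations $\xi,\eta$ of the tiles, and the $3\times3$ arrays show that they commute.

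A connected template with no exposed tile and $\chi=0$ will be called a \textit{torus}. Tori correspond bijectively to pairs of commuting permutations acting transitively. A realized torus with $j$ tiles gives the tiling $(a,b)\mapsto\xi^a\eta^bt$ of the plane, whose period lattice has index $j$.

\begin{lemma}\label{count}
Let $j\leq2N$ and $s\geq1$. Consider the templates of characteristic $\chi$ on a given set of $j$ tiles for which the number of components plus the number of exposed tiles is at most $s$. There are at most $j!\,N^{O(s+\chi^-)}$ of them.
\end{lemma}

\begin{proof}
Only sides of exposed tiles form singleton classes. By Eq.~(\ref{euler}), at most $3(4s+2\chi^-)$ sides lie in classes of size at least three. Mark the tiles having such a side, the exposed tiles, and one tile in each component. The marked set $M$ has size $O(r)$, where $r=s+\chi^-$. Every unmarked tile is surrounded, and its four sides lie in simple classes.

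The simple classes define partial injections ``east neighbor'' and ``north neighbor''. Extend them arbitrarily to permutations $\xi,\eta$. The template is determined by $\xi$, $\eta$ and its non-simple classes. These classes involve only marked tiles, so they can be chosen in $N^{O(r)}$ ways. It remains to count the pairs $(\xi,\eta)$.

Put $Z=M\cup\xi^{-1}M\cup\eta^{-1}M$. If $t\notin Z$, the north-east entry of an array surrounding $t$ equals both $\xi\eta t$ and $\eta\xi t$. Hence $\gamma=\xi^{-1}\eta^{-1}\xi\eta$ moves only $O(r)$ tiles, and there are $N^{O(r)}$ choices of $\gamma$.

If a cycle $\mathcal O$ of $\xi$ avoids $Z$, then $\eta\mathcal O$ is a cycle of $\xi$ of the same length. Some set $\eta^i\mathcal O$, $i\geq0$, must meet $Z$. Otherwise their union would be invariant under $\xi$ and $\eta$ and would consist of unmarked tiles, so it would contain a component without a marked tile. Thus every cycle of $\xi$ has the same length as a cycle meeting $Z$. There are therefore only $O(r)$ distinct cycle lengths, which leaves $N^{O(r)}$ conjugacy classes for $\xi$.

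Given $\xi$ and $\gamma$, the solutions $\eta$ of $\eta^{-1}\xi\eta=\xi\gamma$, if any, form a coset of the centralizer of $\xi$. The size of a conjugacy class times the size of the centralizer is $j!$, and the bound follows.
\end{proof}

The set of tiles can be chosen in at most $q^j/j!$ ways. Hence, for given $j,s,\chi$,
\begin{equation}\label{first}
\E(\text{number of realized templates})\leq c^jk^{\chi}N^{O(s+\chi^-)} .
\end{equation}
The sum over negative $\chi$ is geometric. Summing Eq.~(\ref{first}) over $\chi<0$, or over $\chi\leq\chi_0$ where $\chi_0\geq0$, gives respectively
\begin{equation}\label{summed}
c^jk^{-1}N^{O(s)}\qquad\text{and}\qquad c^jk^{\chi_0}N^{O(s)} .
\end{equation}

\subsection{Repetitions lower the characteristic}

\begin{lemma}\label{geom}
If a pattern on the $m\times m$ square uses $j$ tiles, its template has $\chi\leq2j/m$. If moreover $j\leq(1-\theta)^2m^2$ with $0<\theta\leq1/2$, then $\chi\leq(2-\theta/4)j/m$.
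\end{lemma}

\begin{proof}
Form the \textit{horizontal graph}, whose vertices are the classes of west and east sides. Each tile is a directed edge from its west class to its east class. Form the \textit{vertical graph} in the same way. Then $\chi$ is the number of vertices minus the number of edges in the two graphs together. It is therefore at most the number of graph components which are trees, when directions are ignored. So
\begin{equation}\label{weights}
\chi\leq\sum_t\bigl(w_h(t)+w_v(t)\bigr),
\end{equation}
where $w_h(t)$ is the reciprocal of the number of edges in the horizontal component of $t$ if this component is a tree, and is zero otherwise. The weight $w_v$ is defined similarly.

Write the pattern as $x(i,y)$. Each row is a directed walk in the horizontal graph. The edges of a tree have integer heights which increase by one along directed walks. If row $y$ lies in a tree, the height of $x(i,y)$ is thus $i+f(y)$ for some offset $f(y)$, and the $m$ tiles of the row are distinct. Every component contains a row, so $w_h\leq1/m$. Likewise $w_v\leq1/m$, which proves the first claim.

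Call a graph component \textit{short} if it is a tree with fewer than $4m/3$ edges. Call a row or column short if its component is short. Two rows, or two columns, in the same short component share more than $2m/3$ tiles. The shared tiles occupy an interval in each of them, since paths in a tree intersect in a path. By the heights, their positions differ by a constant shift.

\textit{We claim that a tile whose two components are short occurs only once.} Suppose that it occurs at $(i,y)$ and at $(i+a,y+b)\neq(i,y)$. By symmetry assume $|a|\geq|b|$. Since a short row has distinct tiles, $b\neq0$. Comparing columns $i$ and $i+a$ gives
\[
x(i,y')=x(i+a,y'+b)\qquad(y'\in I)
\]
for an interval $I\ni y$ with $|I|>2m/3$. The progression $I\cap(y+b\Z)$ has $\ell\geq\max\{1,\lfloor|I|/|b|\rfloor\}\geq|I|/(2|b|)$ terms. For each term $y'$, rows $y'$ and $y'+b$ share a tile. All these rows thus lie in the component of row $y$, and $f(y'+b)=f(y')-a$. The first and last of them have offsets differing by $\ell|a|>m/3$. Together these two rows contain more than $4m/3$ different heights. This contradiction proves the claim.

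By the claim, the number of short rows times the number of short columns is at most $j$. By symmetry we may assume that at most $(1-\theta)m$ columns are short. Call a tile \textit{long} if at least one of its two components is not short. In every horizontal component, at least a fraction $\theta$ of the tiles are long:
\begin{itemize}
\item If the component is not short, all its tiles are long.
\item If it is short and contains just one row, at least $\theta m$ of its $m$ tiles lie in columns which are not short.
\item If it is short and contains two rows, more than half its tiles are repeated, and these are long by the claim.
\end{itemize}
A long tile contributes at most $1/m+3/(4m)$ to Eq.~(\ref{weights}). Hence $\chi\leq2j/m-\theta j/(4m)$.
\end{proof}

\subsection{Large tiled squares contain a torus}

The concentric subsquares of the $n\times n$ square have sides $n,n-2,\dots$. A tiling is \textit{toroidal} if the template of its restriction to one of them is a torus. The \textit{perimeter} $P$ of a set $A$ of cells is the number of sides of its cells which do not face a cell of $A$. For a finite planar set, $P\geq4\sqrt{|A|}$. The $n\times n$ square with $n\leq K^4$ has $N^{O(P)}$ subsets of perimeter $P$, since a subset is determined by these sides.

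\begin{proposition}\label{sep}
Let $n\leq K^4$.

(a) If $c\leq k^{-5/n}$, the probability that the $n\times n$ square has a non-toroidal tiling is negligible.

(b) If $c\leq k^{-2/n}$, the probability that it has a non-toroidal tiling which repeats a tile is $O(k^{-1/2000})$.
\end{proposition}

\begin{proof}
\textit{Choice of a window.} By Eq.~(\ref{summed}), outside an event of negligible probability there is no realized connected template with at most $N$ tiles, no exposed tile and $\chi<0$. Assume this, and let $x$ be a non-toroidal tiling.

Let $T_m$ be the template of the concentric subsquare of side $m$, and let $j_m$ be its number of tiles, with $j_m=0$ for $m\leq0$. The template $T_m$ is connected and has at most $j_m-j_{m-2}$ exposed tiles. It has at least one, since it is not a torus. Hence $j_m\geq m/2$.

There is such an $m\geq0.9995\,n$ with
\begin{equation}\label{window}
j_m-j_{m-2}\leq j_m\sqrt K/n .
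\end{equation}
If $n\leq\sqrt K$, take $m=n$. If $n>\sqrt K$ and Eq.~(\ref{window}) always failed, then $j_{m-2}<(1-\sqrt K/n)j_m$ for at least $n/4000$ successive values of $m$. This would give $1\leq n^2e^{-\sqrt K/4000}$, which is false for large $k$.

We have found a realized connected template with $0.49\,n\leq j\leq N$ tiles and at most $j\sqrt K/n$ exposed tiles. Suppose we know that its characteristic is at most $\chi_0(j)\geq0$, where $c^jk^{\chi_0(j)}\leq k^{-\rho j/n}$ for a constant $\rho>0$. By Eq.~(\ref{summed}), the probability that such a template exists is at most
\begin{equation}\label{rho}
\sum_{0.49n\leq j\leq N}k^{-\rho j/n}N^{O(1+j\sqrt K/n)}\leq k^{-0.49\rho+o(1)} ,
\end{equation}
because $\sqrt K\ln N=o(K)$.

\textit{Part (a).} Lemma \ref{geom} gives $\chi\leq2.01\,j/n$. We can take $\rho=2.99$, and Eq.~(\ref{rho}) is negligible.

\textit{Part (b), many repetitions.} Let $Q$ be the set of cells whose tile occurs more than once in $x$. If $|Q|>n^2/16$, then
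\[
j_m\leq n^2-|Q|/2\leq\tfrac{31}{32}n^2\leq(1-\tfrac1{80})^2m^2 .
\]
Lemma \ref{geom} gives $\chi\leq(2-\frac1{320})j/m\leq1.998\,j/n$. We can take $\rho=0.002$, and Eq.~(\ref{rho}) is $O(k^{-1/2000})$.

\textit{Part (b), few repetitions.} Suppose that $0<|Q|\leq n^2/16$, and let $P$ be the perimeter of $Q$. Then $|Q|\leq nP/16$.

Consider the template of the restriction of $x$ to $Q$. It has $O(P)$ components. It also has $O(P)$ exposed tiles, since only $O(P)$ cells of $Q$ have a $3\times3$ neighborhood which leaves $Q$. A side forming a singleton class occurs at least twice in $Q$, always on the perimeter. There are thus at most $P/2$ singleton classes, and Eq.~(\ref{euler}) gives $\chi\leq P/4$. By Eq.~(\ref{summed}), the expected number of such realized templates is at most $k^{P/4}N^{O(P)}$.

Given the template, there are $N^{O(P)}$ choices of $Q$ and of the tiles along its perimeter. The other cells must be filled with new, distinct tiles. Each adjacency not contained in $Q$ involves a new side and holds independently with probability $1/k$. There are $2n(n-1)-(2|Q|-P/2)$ such adjacencies. The conditional expected number of fillings is therefore at most
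\[
c^{\,n^2-|Q|}k^{2n-P/2}\leq k^{2|Q|/n-P/2}\leq k^{-3P/8}.
\]
This case has probability at most $\sum_{P\geq4}N^{O(P)}k^{-P/8}\leq k^{-1/2+o(1)}$.
\end{proof}

\section{Physical interpretation in terms of a gas of tori}

Proposition \ref{sep} reduces the problem to the appearance of tori. These behave as an ideal gas with fugacity $c$ per tile, whose grand partition function is $1/\varphi(c)$. Indeed, if $\sigma(j)$ is the sum of the divisors of $j$, expanding the logarithms gives
\begin{equation}\label{logphi}
-\ln\varphi(c)=\sum_{j\geq1}\frac{\sigma(j)}{j}c^j\qquad(c<1).
\end{equation}

\begin{lemma}\label{gas}
Let $c\leq1$ and $1\leq L\leq N$. Up to a negligible error, the probability that no torus with at most $L$ tiles is realized equals $\exp(-\sum_{j\leq L}\sigma(j)c^j/j)$. The probability that two distinct realized tori with at most $N$ tiles each share a tile is negligible.
\end{lemma}

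\begin{proof}
We use the Chen--Stein bound \cite[Theorem 1]{AGG}. Let $X_T$ be finitely many indicators, each independent of the family of those outside a neighborhood $B_T\ni T$. Then $\Pr(\sum X_T=0)$ differs from $\exp(-\sum\E X_T)$ by at most $b_1+b_2$, where
\[
b_1=\sum_T\sum_{T'\in B_T}\E X_T\,\E X_{T'},\qquad b_2=\sum_T\sum_{T'\in B_T\setminus\{T\}}\E(X_TX_{T'}).
\]
Here $X_T$ indicates that the torus $T$ is realized, and $B_T$ consists of the tori sharing a tile with $T$.

The lattice $\Z^2$ has $\sigma(j)\leq j^2$ sublattices of index $j$, so there are $(j-1)!\,\sigma(j)$ tori on $j$ given tiles. The expected number of realized tori with $j$ tiles is
\[
\frac{\sigma(j)}{j}\,\frac{q(q-1)\cdots(q-j+1)}{k^{2j}}=\frac{\sigma(j)}{j}c^j\bigl(1+O(j^2/q)\bigr).
\]
Since $c^j/q\leq k^{-2}$, the sum of the errors is negligible. Summing over a shared tile gives $b_1\leq q^{-1}(\sum_{j\leq L}\sigma(j)c^j)^2\leq N^6/k^2$.

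For $b_2$, take two distinct overlapping tori. Both are realized exactly when the template which they generate together is realized. This template is connected, has at most $2N$ tiles and has no exposed tile. It has $\chi<0$, since otherwise it would be a torus and would coincide with each of the two.

By Eq.~(\ref{euler}), at most $6|\chi|$ of its sides lie in non-simple classes. Either torus can be recovered from one of its tiles and the neighbors it chooses at these sides. So at most $N^{O(|\chi|)}$ pairs generate a given template. Eq.~(\ref{first}) now gives $b_2\leq\sum_{\chi<0}k^\chi N^{O(|\chi|)}$, which is negligible. For $L=N$ this also proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\lambda\geq1/(4K)$, so that $c\leq k^{-5/n_{\max}}$. The tail of Eq.~(\ref{logphi}) beyond $n_{\max}$ is at most
\[
\sum_{j>n_{\max}}je^{-\lambda j}\leq k^{-5/2}\sum_{j\geq1}je^{-\lambda j/2}=O(K^2k^{-5/2}).
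\]
For both $L=n_{\max}$ and $L=N$, the probability in Lemma \ref{gas} is therefore $\varphi(c)$ up to a negligible error. Outside a negligible event, either a torus with at most $n_{\max}$ tiles is realized, or no torus with at most $N$ tiles is realized. In the first case Step 1 answers yes. In the second case there is no toroidal tiling of the square of side $n_{\max}$, so Step 2 answers no, outside the negligible event of Proposition \ref{sep}(a). This also proves Eq.~(\ref{law}).

In the same range, outside a negligible event, all tilings of that square are toroidal and the realized tori with at most $N$ tiles are disjoint. Take a tiling of the plane and two adjacent cells. Place a square of side $n_{\max}\geq3$ so that both cells lie in its central $2\times2$ or $3\times3$ block, according to parity. The template of a single cell is not a torus, so the two tiles are neighbors in one of the realized tori. By disjointness, the whole tiling is a periodic tiling given by a single torus. There are finitely many of these.

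Next let $0\leq\lambda<1/(4K)$. Each $j\leq4K$ has $\sigma(j)c^j/j\geq1/e$, and these terms add up to at least $K$. Hence $\varphi(c)\leq1/k$, and by Lemma \ref{gas} Step 1 answers yes outside a negligible event. Finally, if $c>1$, apply this conclusion to the first $k^2$ tiles.
\end{proof}

\section{Quantifying the largest square and the entropy}

\subsection{Tilings with distinct tiles}

\begin{lemma}\label{second}
Let $2\leq n\leq K^4$.

(a) If $\mu_n\geq1$, then $\Pr(W_\Gamma(n)<\mu_n/2)\leq O(k^{-1/2})+N^{O(1)}e^{O(n/K)}\mu_n^{-1/2}$.

(b) If $c\geq1$ and $n\geq3$, the periodic grid $(\Z/n\Z)^2$ has at least $c^{n^2}/2$ tilings with probability $1-O(k^{-1/2}+n^2c^{-n^2})$.
\end{lemma}

\begin{proof}
Let $X$ count the tilings with distinct tiles. Put $\mu=\mu_n$ in (a) and $\mu=c^{n^2}$ in (b). The hypotheses imply $q\geq k$, so $\E X=(1-o(1))\mu$. Fix a pattern $x$ with distinct tiles. By symmetry and Chebyshev's inequality, $\Pr(X<\mu/2)=O(\Delta)$, where
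\[
\Delta=\mu^{-1}\sum_y\Pr(y\text{ is a tiling}\mid x\text{ is a tiling}),
\]
and $y$ runs over the patterns with distinct tiles which share a tile with $x$.

Let $A$ be the set of cells where $y$ uses a tile of $x$. Suppose that $A$ has perimeter $P$ and $r(A)$ connected components. It contains $2|A|-P/2$ adjacencies. Call one of them \textit{cut} if its two tiles are not adjacent in the same way in $x$, and let $u$ be the number of cuts. Given $A$ and $u$, there are at most $(2n^2)^u$ choices of the cuts. They divide $A$ into at most $r(A)+u$ pieces, and on each piece one tile determines the rest. This leaves at most $n^{2r(A)+2u}q^{n^2-|A|}$ choices of $y$.

Each adjacency not contained in $A$ contributes an independent factor $1/k$. Given that $x$ is a tiling, the classes of its template have independent uniform colors. The cuts form a multigraph on these classes with no loops and with degrees at most two. Its spanning forest has at least $u/2$ edges, so the cuts contribute a factor at most $k^{-u/2}$. Since $\sum_{u\geq0}(2n^4/\sqrt k)^u\leq2$, we get
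\begin{equation}\label{delta}
\Delta\leq2\sum_{A\neq\emptyset}n^{2r(A)}c^{-|A|}k^{-P/2}.
\end{equation}

In (b), the whole grid contributes $2n^2c^{-n^2}$. Every other $A$ has $P\geq2$ and $r(A)\leq P$, and is determined by its perimeter sides. These sets contribute at most $\sum_{P\geq2}N^{O(P)}k^{-P/2}$. This proves (b).

In (a), write
\[
c^{-|A|}k^{-P/2}=\mu^{-|A|/n^2}k^{-g},\qquad g=\frac P2-\frac{2|A|}{n}.
\]
If $|A|\leq n^2/2$, the isoperimetric inequality gives $g\geq P/7$. These sets contribute at most $\sum_{P\geq4}N^{O(P)}k^{-P/7}=O(k^{-1/2})$.

Now let $|A|>n^2/2$, and let $B$ be its complement. For each row or column $\ell$, let $I(\ell)$ be the number of maximal intervals of $A\cap\ell$. Then
\begin{equation}\label{lines}
g=\sum_\ell\bigl(I(\ell)-|A\cap\ell|/n\bigr).
\end{equation}
A line meeting $A$ contributes at least $|B\cap\ell|/n$. More than half of the columns meet $A$, so at least half of the cells of $B$ lie in a line meeting $A$. Hence $|B|\leq2ng$, and at most $4g$ lines miss $A$.

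Call a line \textit{plain} if it meets $A$ in a single interval of length greater than $n/2$. Every other line contributes at least $I(\ell)/2$ to Eq.~(\ref{lines}). There are thus $O(g)$ non-plain lines, containing $O(g)$ intervals in all. These lines and intervals can be specified in $N^{O(g+1)}$ ways.

The interval in a plain line contains position $\lceil n/2\rceil$. Consecutive plain rows are therefore connected, so $r(A)=O(g+1)$. Moreover, after the non-plain lines are deleted, the part of $B$ in each quadrant is a Young diagram based at the corner. There are $e^{O(\sqrt b)}$ Young diagrams of area at most $b$, by the standard bound for integer partitions. Thus at most $N^{O(g+1)}e^{O(\sqrt{ng})}$ sets $A$ have a given value of $g$.

The possible values of $g$ are nonnegative multiples of $1/n$. Using $C\sqrt{ng}\leq Kg/2+C^2n/(2K)$, the sets with $|A|>n^2/2$ contribute to Eq.~(\ref{delta}) at most
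\[
\mu^{-1/2}\sum_gN^{O(g+1)}e^{O(\sqrt{ng})}k^{-g}\leq N^{O(1)}e^{O(n/K)}\mu^{-1/2}. \qedhere
\]
\end{proof}

\subsection{The largest square}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have $1\leq n_*=O(K)$ and $\ln\mu_n=\lambda n(n_*-n)$.

Take $n=\lfloor n_*+\epsilon\rfloor+1$. Then $c\leq k^{-2/n}$, and a tiling with distinct tiles exists with probability at most $\mu_n\leq k^{-2\epsilon}$. By Proposition \ref{sep}(b), outside an event of probability $O(k^{-1/2000})$ every other tiling is toroidal, and so yields a periodic tiling of the plane. This proves the upper bound.

Now take $n=\lfloor n_*-\epsilon\rfloor$. There is nothing to prove if $n\leq1$. Otherwise $n\geq n_*/2$, so $\mu_n\geq k^{\epsilon}$. Lemma \ref{second}(a) gives $\Pr(W_\Gamma(n)=0)\leq k^{-\epsilon/2+o(1)}$.
\end{proof}

\subsection{The entropy}

Eq.~(\ref{summed}) controls the sets of tiles used by tilings. We also need to know that each such set produces few tilings. In the next lemma, colors on west or east sides are counted separately from colors on south or north sides.

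\begin{lemma}\label{sparse}
Let $0<\kappa<1$ and $n\leq K^4$. Let $J$ be a set of at most $N$ tiles such that every $J'\subseteq J$ uses at least $(2-\kappa)|J'|$ colors. Then $J$ tiles the $n\times n$ square in at most $N^{O(\kappa n^2+n)}$ ways.
\end{lemma}

\begin{proof}
Assume that a tiling exists. Choose a tiling $x$ and a cell $z$ uniformly and independently. Let $\nu$ be the law of the tile $x(z)$, and let $\nu_w,\nu_s$ be the laws of its west and south colors. Write $H$ for Shannon entropy.

Define $F(p)=p\ln(e/p)$ on $[0,1]$, with $F(0)=0$, and $F(p)=1$ for $p>1$. This function is nondecreasing, concave and subadditive. Apply the hypothesis to the sets $\{t:F(\nu(t))>b\}$ and integrate over $b\geq0$. This gives
\begin{equation}\label{layer}
\sum_{\text{colors }a}\ \max_{t\text{ uses }a}F(\nu(t))\geq(2-\kappa)\sum_tF(\nu(t))=(2-\kappa)\bigl(1+H(\nu)\bigr).
\end{equation}

Let $p(a)$ be the probability that $z$ is in the last column and $x(z)$ has east color $a$. Outside that column, each east color is the west color of the next cell. So if $t$ has $a$ on its west or east side, then $\nu(t)\leq\nu_w(a)+p(a)$. The numbers $p(a)$ have sum $1/n$, and at most $N$ are nonzero. Concavity gives $\sum_aF(p(a))\leq n^{-1}\ln(enN)$.

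The same argument applies vertically. The left side of Eq.~(\ref{layer}) is therefore at most $2+H(\nu_w)+H(\nu_s)+2n^{-1}\ln(enN)$. Since $H(\nu_s)\leq H(\nu)\leq\ln N$, we obtain
\[
H(\nu)-H(\nu_w)\leq\kappa(1+\ln N)+2n^{-1}\ln(enN).
\]
The left side is the conditional entropy of $x(z)$ given its west color. Reveal $x$ row by row, from left to right. Outside the first column, the west color of each tile is known in advance. The chain rule and the concavity of conditional entropy give $H(x)\leq n\ln N+n^2(H(\nu)-H(\nu_w))$. Since $H(x)$ is the logarithm of the number of tilings, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
\textit{Upper bound for $n\leq K^4$.} Put $\kappa=40\ln K/K$. A set of $j$ tiles using fewer than $(2-\kappa)j$ colors realizes a template with $\chi<-\kappa j$. There are at most $(2j)^{4j}$ templates on $j$ tiles. The probability that such a set exists with $j\leq N$ is thus at most $\sum_{j\geq1}(c(2N)^4k^{-\kappa})^j=o(1)$. So Lemma \ref{sparse} applies to all sets of at most $N$ tiles, with probability tending to $1$.

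The template of an $n\times n$ tiling is connected, has at most $4n$ exposed tiles, and has $\chi\leq2j/n$. By Eq.~(\ref{summed}), the expected number of these realized templates is at most
\[
\sum_{j\leq n^2}(ck^{2/n})^jN^{O(n)}\leq\max\{1,\mu_n\}N^{O(n)}.
\]
By Markov's inequality, the actual number exceeds $K^n$ times this bound for some $n\leq K^4$ with probability at most $\sum_{n\geq1}K^{-n}=o(1)$. Together with Lemma \ref{sparse}, this gives $W_\Gamma(n)\leq\max\{1,\mu_n\}N^{O(\kappa n^2+n)}$, as required.

\textit{Lower bound for $n\leq K^4$.} The bound is trivial if $n=1$ or $\ln\mu_n\leq n(\ln K)^2$. In the other cases, Lemma \ref{second}(a) gives $W_\Gamma(n)\geq\mu_n/2$ except with probability $O(k^{-1/2})+e^{-(\ln K)^2/4}$. The sum of these probabilities over $n\leq K^4$ tends to zero.

\textit{The range $n>K^4$.} Here Eq.~(\ref{curve}) says that $\ln(1+W_\Gamma(n))=n^2(\max\{0,\ln c\}+O(\delta_k))$. Put $m=\lfloor K^2\rfloor$. Cutting the square into blocks gives
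\[
W_\Gamma(n)\leq W_\Gamma(m)^{\lfloor n/m\rfloor^2}q^{2nm},
\]
and the upper bound follows from the one for $m$.

The lower bound is trivial if $\ln c<1/K$. Otherwise apply Lemma \ref{second}(b) with side $m$. With probability tending to $1$, at least $R=\frac12c^{m^2}k^{-2m}$ periodic tilings of the $m\times m$ square have the same boundary colors. These blocks can be placed side by side freely. Hence, for every $n$,
\[
W_\Gamma(n)^{m^2}\geq W_\Gamma(nm)\geq R^{n^2},
\]
and so $\ln W_\Gamma(n)\geq n^2(\ln c-O(1/K))$.
\end{proof}

\subsection{Alphabets without duplicate tiles}\label{sets}

Conditioning the list on having no two identically colored tiles gives a uniform $q$-element subset of the $k^4$ possible tiles. The conditioning event has probability $\prod_{i<q}(1-i/k^4)$, which is bounded away from zero when $c$ is bounded. All statements about exceptional events therefore transfer to sets in that range. For $q>k^2$, Theorem \ref{main} follows by passing to a random subset of size $k^2$.

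It remains to check Eq.~(\ref{law}) for $q\leq k^2$. Take the first $q$ different tiles in an infinite random list. They include its first $q$ entries. They are included in its first $q+k$ entries with probability $1-O(1/k)$, because these entries contain $O(1)$ duplicates on average. Finally, $\varphi$ is Lipschitz: Eq.~(\ref{logphi}) gives $|\varphi'(c)|\leq2(1-c)^{-3}e^{-c/(1-c)}$ for $c<1$. Applying Eq.~(\ref{law}) to lists of lengths $q$ and $q+k$ proves it for sets.

\section{Summary of the results}

The theorems show how the heuristics of \cite{CC} behave on a typical alphabet. Let $c$ be fixed, let $k\to\infty$, and write $S_\Gamma(n)=\ln W_\Gamma(n)$.

\textit{For $c>1$ the heuristic picture is right.} Almost every alphabet tiles the plane, and
\[
S_\Gamma(n)=\bigl(1+O(\delta_k)\bigr)(n^2\ln c+2nK)\qquad\text{for all }n.
\]
The partition function $\sum_nW_\Gamma(n)e^{-\beta n^2}$ of \cite{CC} has abscissa of convergence $\ln c+O(\delta_k)$. Two points $(S_\Gamma(n),S_\Gamma(n+1))$ with indices $n<n'$ are concordant unless $n'-n=O(\delta_kn')$. Kendall's Tau, the statistic used in \cite{CC}, is therefore $1-O(\delta_k)$ for every cutoff.

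\textit{For $c<1$ the monotonicity test fails on a positive fraction of alphabets.} By Eq.~(\ref{curve}), $\ln(1+W_\Gamma(n))$ rises to $(1+o(1))K^2/\lambda$ near $n_*/2$ and falls to $o(K^2)$ near $n_*$, long before $n$ reaches $q$. The test thus rejects almost every alphabet. Nevertheless a fraction $1-\varphi(c)$ of them tile the plane, about $71\%$ at $c=1/2$. The tiling alphabets which fail the test, asked for in \cite{CC}, are common. The present protocol decides almost all of them in Step 1.

\subsection{What has not been proved}

The results are asymptotic in $k$, and the constants have not been optimized. They give no information about a prescribed small alphabet. Theorem \ref{entropy} determines the entropy to leading order, and does not prove that each single increment is positive when $c>1$. Theorem \ref{sharp} does not cover $c\to1$. No claim is made about chaos.

The exponent of $k$ in the failure probability may not be the best possible. However, \textit{no protocol which never errs can have a failure probability smaller than every power of $1/k$, uniformly in $q$}. The alphabets on which a given protocol answers yes, for some $k$, form a recursively enumerable set. The alphabets which tile the plane do not, by Berger's theorem and the fact that non-tiling can be certified on a finite square. So some fixed alphabet, with $q_0$ tiles say, is left undecided for every $k$. At $q=q_0$ and for all large $k$, it is drawn with probability $k^{-4q_0}$.

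\section{Conclusions and perspectives}

For any number of tiles, all but a fraction $(\ln k)^{O(1)}/k$ of the Wang alphabets with $k$ colors can be decided by inspecting regions of polylogarithmic size. The boundary in the space of alphabets lies at $q=k^2$. Below it, tilings of the plane come from finitely many tori, and the probability that none exists is Euler's function. Above it, the entropy per site is asymptotic to $\ln(q/k^2)$. Undecided alphabets are rare on both sides of the boundary and on the boundary itself.

Two questions remain. The first is whether typical non-tiling alphabets can be certified in polynomial time at a fixed $c<1$. A search which lists all tilings of growing squares meets $\exp((1+o(1))K^2/\lambda)$ of them on its way, so a different method would be needed. The second is the extension to Wang cubes, which requires a version of Lemma \ref{count} for three or more almost commuting permutations.

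\end{document}
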